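\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Gradient potential estimates]{A short proof of gradient potential estimates for equations of $p$-Laplace type with Dini mean oscillation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior pointwise gradient estimate of Xu and Zhao for $-\Div\big(a(x)(|\nabla u|^2+s^2)^{\frac{p-2}{2}}\nabla u\big)=\mu$, and of their criterion for gradient continuity. One argument covers all $p>1$. It solves no comparison problem, and it takes from nonlinear regularity theory only the classical $C^{1,\alpha}$ bound. The starting point is that a solution, truncated at a universal height, solves the same equation with a measure whose mass is larger by at most a constant factor. The proof gives the Riesz potential for every $p>1$ and needs the Dini condition only for the $L^1$-mean oscillation of $a$. For matrix coefficients we state a monotonicity condition that is implicit in the original proof, and we show that the estimate can fail without it.
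\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a domain, $n\ge2$, and let $p>1$ and $s\ge0$. We study the equation
\begin{equation}\label{eq}
-\Div A(x,\nabla u)=\mu\quad\text{in }\Omega,\qquad A(x,\xi)=a(x)H(\xi),\quad H(\xi)=(|\xi|^2+s^2)^{\frac{p-2}{2}}\xi,
\end{equation}
where $\mu$ is a locally finite signed Radon measure. A solution is a function $u\in W^{1,p}_{\rm loc}(\Omega)$ satisfying \eqref{eq} in the sense of distributions. The goal is to bound $|\nabla u(x)|$ by the Riesz or the Wolff potential,
\[
{\bf I}_1^R(|\mu|)(x)=\int_0^R\frac{|\mu|(B_t(x))}{t^{n-1}}\frac{dt}{t},\qquad
{\bf W}_{\frac1p,p}^R(|\mu|)(x)=\int_0^R\Big(\frac{|\mu|(B_t(x))}{t^{n-1}}\Big)^{\frac1{p-1}}\frac{dt}{t}.
\]

Duzaar and Mingione proved such bounds with the Wolff potential for $p\ge2$ \cite{DM11} and with the Riesz potential for $2-\frac1n<p<2$ \cite{DM10}. Kuusi and Mingione \cite{KM13} showed that the Riesz potential also suffices for $p\geq2$. Smaller values of $p$ were reached by Nguyen and Phuc \cite{NP20,NP23} and by Dong and Zhu \cite{DZ}. Where these works allow coefficients, they impose a Dini condition on the modulus of continuity.

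For linear equations, Dong and Kim \cite{DK} showed that a Dini condition on the $L^1$-mean oscillation of the coefficients is enough for $C^1$ regularity. Xu and Zhao \cite{XZ} obtained potential estimates for \eqref{eq}, for all $p>1$, under a Dini condition on the $L^2$-mean oscillation. Related $C^1$ results, using the $L^q$-mean oscillation with $q>2$, appear in \cite{HLO,LO}.

The proof in \cite{XZ} passes through two auxiliary Dirichlet problems. It needs the excess decay estimate of \cite{DZ} for the frozen equation, and a Lipschitz bound for the intermediate equation, which has its own iteration and regularization. It also needs a different comparison estimate in each of three ranges of $p$, taken from \cite{DM11,DZ,NP23}. The proof given here uses none of these.

\subsection{Interior gradient estimates}
We write $(a)_B$ for the average of $a$ over $B$.

\begin{assumption}\label{assump}
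The coefficient $a:\Omega\to\R^{n\times n}$ is measurable, and there is $\lambda\ge1$ such that
\begin{equation}\label{mono}
|a(x)|\le\lambda,\qquad
\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle\ge\lambda^{-1}(s+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2
\end{equation}
for all $x\in\Omega$ and $\xi\ne\zeta$. There is a function $\omega\geq 0$ such that, for all $B_r(x)\subset\Omega$ with $r\le1$,
\begin{equation}\label{dmo}
\fint_{B_r(x)}|a-(a)_{B_r(x)}|\le\omega(r),\qquad\text{and}\qquad\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
\end{assumption}

\begin{theorem}[Interior pointwise gradient estimate]\label{main}
Let $p>1$ and $\gamma>0$, and let $u$ solve \eqref{eq} under Assumption \ref{assump}. If $x$ is a Lebesgue point of $\nabla u$, $R\in(0,1]$ and $B_R(x)\subset\Omega$, then
\begin{equation}\label{est}
|\nabla u(x)|\le C\big[{\bf I}_1^R(|\mu|)(x)\big]^{\frac1{p-1}}+C\Big(\fint_{B_R(x)}(|\nabla u|+s)^\gamma\Big)^{\frac1\gamma},
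\end{equation}
where $C=C(n,p,\lambda,\gamma,\omega)$.
\end{theorem}

\begin{remark}\label{rem-implies}
This gives the three estimates of \cite[Theorem 1.2]{XZ}. The hypothesis there is that $\omega_2^{\min\{1,2/p\}}$ satisfies the Dini condition, where $\omega_2$ is the $L^2$-mean oscillation of $a$. Since $\omega_2$ is bounded, \eqref{dmo} holds with $\omega=\omega_2$. The estimates for $\frac32\le p<2$ and $1<p<\frac32$ are \eqref{est} with $\gamma=2-p$ and $\gamma=(p-1)^2/2$. The estimate for $p\ge2$ has $\gamma=1$ and the Wolff potential. It follows from \eqref{est} on $B_{R/2}(x)$, because with $m_j=(2^{-j}R)^{1-n}|\mu|(B_{2^{-j}R}(x))$ we have
\begin{equation}\label{wolff}
\big[{\bf I}_1^{R/2}(|\mu|)(x)\big]^{\frac1{p-1}}\le C\Big(\sum_{j\ge1}m_j\Big)^{\frac1{p-1}}\le C\sum_{j\ge1}m_j^{\frac1{p-1}}\le C\,{\bf W}_{\frac1p,p}^R(|\mu|)(x).
\end{equation}
Theorem \ref{main} also settles the case of $L^1$-mean oscillation, left open in \cite[Remark 1.3]{XZ}.
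\end{remark}

\begin{remark}
Condition \eqref{mono} is automatic for a scalar coefficient lying between two positive constants. For $p=2$ it is boundedness and uniform ellipticity. For matrices and $p\ne2$, only boundedness and uniform ellipticity are listed in \cite{XZ}, but the proof uses \eqref{mono}; see the proofs of Lemmas 2.1 and 2.5 there. A condition of this kind has to be added: Proposition \ref{counter} shows that the estimates are false for some constant symmetric positive definite matrices.
\end{remark}

By \eqref{wolff}, the next result gives both cases of \cite[Theorem 1.4]{XZ}.

\begin{theorem}[Gradient continuity]\label{cont}
Let $p>1$ and let $u$ solve \eqref{eq} under Assumption \ref{assump}. If ${\bf I}_1^R(|\mu|)\to0$ locally uniformly in $\Omega$ as $R\to0$, then $\nabla u$ is continuous in $\Omega$.
\end{theorem}

We do not treat the boundary estimates and explicit moduli of continuity of \cite{XZ}, or the more general vector fields of \cite[Remark 1.5]{XZ}. Our constant comes from a compactness argument and is not explicit.

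\subsection{Outline of the proof}
Lemma \ref{trunc} replaces $u$, at a given scale, by a bounded solution with bounded energy, at a cost that is linear in $\mu$. This removes the difficulties caused by small $p$. Suppose now that the gradient is much larger at a point than on average, and stop at the first scale where its average reaches a fixed large value. By compactness, $u$ is close at that scale to an affine function with nonzero slope. Near such a function the equation is linear up to quadratic errors, so the slope hardly moves at smaller scales.

Combining compactness with linearization at a nonzero slope is the strategy of Kuusi and Mingione \cite{KM18} for the superquadratic $p$-Laplace system, which is the closest earlier argument. It builds on \cite{DM04} and is extended in \cite{CKW}; compare also Savin \cite{Sav}. Exit times are used in \cite{DM11,KM13}. Lemma \ref{trunc} combines the level set estimates of Boccardo and Gallou\"et \cite{BG} with De Giorgi's iteration, in the spirit of Kilpel\"ainen and Mal\'y \cite{KiMa}. That truncations solve measure data problems is familiar from \cite{DMOP}. Lemmas \ref{reverse} and \ref{compact} use Simon's absorption argument \cite{Sim} and the usual proof of almost everywhere convergence of gradients \cite{BM}. What we add is the reduction to one truncation per scale, and an excess for which the linearization errors need only be small in $L^1$.

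Section \ref{sec2} proves Theorem \ref{main}, Section \ref{sec3} proves Theorem \ref{cont}, and Section \ref{sec4} contains the counterexample.

\section{Interior pointwise estimates of the gradient}\label{sec2}

Unless stated otherwise, constants depend only on $n,p,\lambda$. For a ball $B$ of radius $r$, set
\[
N(B)=\Big(\fint_B|\nabla u|^{p-1}\Big)^{\frac1{p-1}},\qquad m(B)=\frac{|\mu|(B)}{r^{n-1}},\qquad \delta(B)=m(B)+\fint_B|a-(a)_B|.
\]
For $B=B_r=B_r(0)$ we write $N(r)$, $m(r)$, $\delta(r)$, and we put $J(r)=\int_0^r\delta(t)\,dt/t$. Since $\delta(r)\le C\delta(t)$ for $r\le t\le2r$,
\begin{equation}\label{dyadic}
\delta(r)\le C\int_r^{2r}\delta(t)\frac{dt}{t},
\end{equation}
and the same holds for $m$.

We use scaling freely. The function $u(x_0+\rho x)/(M\rho)$ solves an equation of the form \eqref{eq}, with $s/M$ in place of $s$ and the same $\lambda$ in \eqref{mono}. On corresponding balls $N$ is divided by $M$, $m$ is divided by $M^{p-1}$, and the mean oscillation of $a$ is unchanged.

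Testing the equation with $\varphi$ means using the inequality
\[
\Big|\int_B\langle A(x,\nabla u),\nabla\varphi\rangle\Big|\le|\mu|(B)\,\|\varphi\|_{L^\infty}.
\]
By mollification, it holds for all $\varphi\in W^{1,p}\cap L^\infty$ with compact support in $B$.

The only nonlinear regularity result we quote is the following case of \cite[Theorem 1]{Tol}; see also \cite{DiB}. The ellipticity required there follows from \eqref{mono} by letting $\zeta\to\xi$.

\begin{theorem}\label{classical}
Let $a$ be constant and satisfy \eqref{mono}, and let $s\le1$. If $v\in W^{1,p}(B_4)$ solves \eqref{eq} in $B_4$ with $\mu=0$ and $|v|\le K$, then $\|v\|_{C^{1,\alpha}(B_1)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n,p,\lambda,K$.
\end{theorem}

\subsection{Main auxiliary estimates}

\begin{lemma}[Truncation]\label{trunc}
Let $u\in W^{1,p}(B_8)$ be a solution with $s\le1$, $m:=m(8)\le1$ and $N(8)\le4$. Add a constant to $u$ so that $0$ is a median of $u$ on $B_4$. There is $K=K(n,p,\lambda)$ such that $\bar u=\max\{-K,\min\{u,K\}\}$ satisfies
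\begin{equation}\label{tr}
\int_{B_4}|\nabla\bar u|^p\le C,\qquad\int_{B_4\cap\{u\ne\bar u\}}(1+|\nabla u|)^{p-1}\le2m,
\end{equation}
and $-\Div A(x,\nabla\bar u)=\bar\mu$ in $B_4$ for a measure with $|\bar\mu|(B_4)\le Cm$.
\end{lemma}

\begin{proof}
Write $f=1+|\nabla u|$ and $A=A(x,\nabla u)$. By \eqref{mono}, we have $|A|\le Cf^{p-1}$, $\langle A,\nabla u\rangle\ge0$ and $f^p\le C\langle A,\nabla u\rangle+C$. For $K\ge1$ and $j\ge0$, put
\[
r_j=5+2^{-j},\quad k_j=(1-2^{-j})K,\quad Y_j=\int_{B_{r_j}\cap\{u>k_j\}}f^{p-1},\quad M_j=2^j(Y_j+m).
\]
Let $t\ge k_{j+1}-k_j=2^{-j-1}K$ and $g=\min\{(u-k_j)_+,2t\}$. Test with $\eta g$, where $\eta$ is a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. This gives
\begin{equation}\label{level}
\int_{B_{r_{j+1}}\cap\{0<u-k_j\le2t\}}f^p\le Ct(m+2^jY_j)+CY_j\le CtM_j .
\end{equation}
Let $S_t=B_{r_{j+1}}\cap\{t<u-k_j\le2t\}$. Since $g$ vanishes on half of $B_4$, the Sobolev--Poincar\'e inequality with exponent $\frac{np}{n-1}$ gives $t^p|S_t|^{1-1/n}\le CtM_j$. By H\"older's inequality,
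\[
\int_{S_t}f^{p-1}\le(CtM_j)^{1-\frac1p}|S_t|^{\frac1p}\le CM_j\,(t^{1-p}M_j)^\sigma,\qquad\sigma=\frac1{p(n-1)} .
\]
Summing over $t=2^i(k_{j+1}-k_j)$, $i\ge0$, we obtain
\[
Y_{j+1}\le CK^{-(p-1)\sigma}\Lambda^j(Y_j+m)^{1+\sigma},\qquad\Lambda=2^{1+p\sigma}.
\]
Also $Y_0\le C$. Fix $K=K(n,p,\lambda)$ large. If $Y_j>m$ for all $j$, then induction gives $Y_j\le\Lambda^{-j/\sigma}Y_0\to0$. So $\inf_jY_j\le m$ in every case. The same argument applies to $-u$, and therefore
\begin{equation}\label{tail}
\int_{B_5\cap\{|u|>K\}}f^{p-1}\le2m .
\end{equation}
Together with \eqref{level} for $\pm u$, $j=0$ and $t=K/2$, this proves \eqref{tr}.

Now let $\psi_t=\min\{(|u|-K)_+/t,1\}$ for $t>0$, and let $\eta$ be a cutoff between $B_4$ and $B_5$. Testing with $\eta\psi_t\operatorname{sgn}u$ and using \eqref{tail}, we get
\[
\int_{B_4}|\langle A,\nabla\psi_t\rangle|=\frac1t\int_{B_4\cap\{K<|u|<K+t\}}\langle A,\nabla u\rangle\le Cm .
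\]
For $\varphi\in C_0^\infty(B_4)$, testing with $(1-\psi_t)\varphi$ then gives $|\int(1-\psi_t)\langle A,\nabla\varphi\rangle|\le Cm\|\varphi\|_{L^\infty}$. As $t\to0$, we have $(1-\psi_t)A\to A(x,\nabla\bar u)$ in $L^1$. The Riesz representation theorem provides $\bar\mu$.
\end{proof}

The next lemma is needed only to pass from the exponent $p-1$ to $\gamma$.

\begin{lemma}\label{reverse}
Let $0<\gamma<p-1$ and $Q(B)=s+m(B)^{\frac1{p-1}}+(\fint_B|\nabla u|^\gamma)^{1/\gamma}$. Every solution $u\in W^{1,p}(B_{2r})$ satisfies $N(r)\le CQ(B_{2r})$, where $C=C(n,p,\lambda,\gamma)$.
\end{lemma}

\begin{proof}
We first show that for every ball $B\subset B_{2r}$ and every $\tau>0$,
\begin{equation}\label{interp}
N(\tfrac12B)\le\tau N(B)+C_\tau Q(B).
\end{equation}
Let $t\in(0,1)$, and scale so that $B=B_8$ and $N(B)+Q(B)/t=1$. In Lemma \ref{trunc} we then have $m\le t^{p-1}$, $\|\nabla\bar u\|_{L^\gamma(B_4)}\le Ct$ and $\|\nabla\bar u\|_{L^p(B_4)}\le C$. H\"older's inequality and \eqref{tr} give $N(4)\le Ct^\vartheta$ with $\vartheta=\vartheta(p,\gamma)\in(0,1)$. Choosing $t$ with $Ct^\vartheta\le\tau$ proves \eqref{interp}.

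Now take $r=1$. Let $S$ be the supremum of $\rho^{n/\gamma}N(B_\rho(y))$ over all $B_{2\rho}(y)\subset B_2$. Since $\gamma<p-1$, $S$ is finite and $\rho^{n/\gamma}Q(B_\rho(y))\le CQ(B_2)$ for these balls. Cover such a ball $B_\rho(y)$ by $C(n)$ balls $B_{\rho/4}(y_i)$ with $y_i\in B_\rho(y)$, and apply \eqref{interp} to each $B_{\rho/2}(y_i)$. This gives $S\le C\tau S+C_\tau Q(B_2)$. For small $\tau$ we conclude that $N(1)\le S\le CQ(B_2)$.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
Let $u_k\in W^{1,p}(B_8)$ solve equations of the form \eqref{eq} satisfying \eqref{mono} with the same $\lambda$. Suppose that $s_k\le1$, $N_k(8)\le1$ and $\delta_k(8)\to0$. After adding constants and passing to a subsequence, $u_k\to v$ and $\nabla u_k\to\nabla v$ in measure on $B_1$, where $\|v\|_{C^{1,\alpha}(B_1)}\le C$. The functions $|\nabla u_k|^{p-1}$ are equi-integrable on $B_1$.
\end{lemma}

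\begin{proof}
Let $\bar u_k$ be given by Lemma \ref{trunc}. Along a subsequence, $\bar u_k\to v$ weakly in $W^{1,p}(B_4)$ and strongly in $L^p(B_4)$, $s_k$ converges, and $a_k$ converges a.e.\ to a constant matrix. Let $A_\infty(\xi)$ be the limiting vector field, which satisfies \eqref{mono}. By dominated convergence, $A_k(x,\nabla v)\to A_\infty(\nabla v)$ in $L^{p/(p-1)}(B_4)$. Testing the equation for $\bar u_k$ with $\eta(\bar u_k-v)$, where $0\le\eta\in C_0^\infty(B_4)$, therefore gives
\[
\int\eta\,\langle A_k(x,\nabla\bar u_k)-A_k(x,\nabla v),\nabla\bar u_k-\nabla v\rangle\to0 .
\]
By \eqref{mono}, $\nabla\bar u_k\to\nabla v$ a.e.\ along a further subsequence. Since $A_k(x,\nabla\bar u_k)$ is bounded in $L^{p/(p-1)}$, it converges to $A_\infty(\nabla v)$ in $L^1$. Thus $\Div A_\infty(\nabla v)=0$ and $|v|\le K$ in $B_4$, and Theorem \ref{classical} applies. The assertions about $u_k$ follow from \eqref{tr}.
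\end{proof}

We turn to solutions close to an affine function $\ell$. Set
\[
G(\xi)=(1+|\xi|)^{p-2}|\xi|^2,\qquad\Psi(\xi)=\frac{G(\xi)}{1+|\xi|}.
\]
The function $\Psi$ is comparable to $|\xi|^2$ for $|\xi|\le1$ and to $|\xi|^{p-1}$ for $|\xi|\ge1$. Define the excess
\[
E(r,\ell)=\fint_{B_r}\Big(\min\Big\{\frac{|u-\ell|}{r},1\Big\}+\Psi(\nabla u-\nabla\ell)\Big).
\]

\begin{lemma}[Improvement of flatness]\label{flat}
There are $\theta\in(0,\frac18)$ and $\varepsilon_0\in(0,1)$ with the following property. Let $u\in W^{1,p}(B_r)$ be a solution and let $\ell$ be affine with slope $q$. Suppose that
\[
s\le1,\qquad|q|\le2,\qquad s+|q|\ge\tfrac12,\qquad D:=E(r,\ell)+\delta(r)\le\varepsilon_0 .
\]
Then there is an affine function $\ell'$ with
\[
E(\theta r,\ell')\le\tfrac12E(r,\ell)+C\delta(r),\qquad|\nabla\ell'-q|\le CD .
\]
\end{lemma}

\begin{proof}
Take $r=8$, and write $\delta=\delta(8)$ and $\bar a=(a)_{B_8}$. Since $|q+\xi|^{p-1}\le3^{p-1}+C\Psi(\xi)$, we have $N(8)\le4$ if $\varepsilon_0$ is small. Apply Lemma \ref{trunc}, adding the same constant to $u$ and $\ell$, and put $z=\bar u-\ell$. The oscillation of $z$ on $B_4$ is at most $C$, and $\int_{B_4}\min\{|z|,1\}\le CD$ by \eqref{tr}. Hence, for small $\varepsilon_0$,
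\begin{equation}\label{z}
|z|\le C\ \text{ in }B_4,\qquad\int_{B_4}|z|\le CD .
\end{equation}
For all $\xi\in\R^n$ and $\tau>0$ we have
\begin{align}
\langle A(x,q+\xi)-A(x,q),\xi\rangle&\ge cG(\xi),\label{a1}\\
|H(q+\xi)-H(q)|&\le CG(\xi)^{\frac12}+CG(\xi)^{\frac p{p+1}},\label{a2}\\
|H(q+\xi)-H(q)-H'(q)\xi|&\le CG(\xi),\label{a3}\\
|a-\bar a|\,|\xi|&\le\tau G(\xi)+C_\tau|a-\bar a|.\label{a4}
\end{align}
Indeed, \eqref{a1} is \eqref{mono}, because $s+|q|+|q+\xi|$ is comparable to $1+|\xi|$. For $|\xi|\le\frac14$, \eqref{a2} and \eqref{a3} follow from Taylor's formula, as $H$ is uniformly $C^2$ on $B_{1/4}(q)$. For $|\xi|\ge\frac14$, they follow from $|H(q+\xi)|\le C|\xi|^{p-1}$ and $G(\xi)\ge c|\xi|^p$. Finally, \eqref{a4} holds because $G$ is superlinear and $a$ is bounded.

\smallskip
{\bf Step 1: the energy is of higher order.} Let $\rho\in\{2,3\}$ and let $\eta$ be a cutoff between $B_\rho$ and $B_{\rho+1}$. Write the equation for $\bar u$ as
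\[
-\Div\big(A(x,q+\nabla z)-A(x,q)\big)=\bar\mu+\Div\big((a-\bar a)H(q)\big),
\]
and test it with $\eta^{p+1}z$. With $G=G(\nabla z)$, \eqref{z}--\eqref{a2} give
\[
\int\eta^{p+1}G\le C\int\eta^p\big(G^{\frac12}+G^{\frac p{p+1}}\big)|z|+C\int\eta^{p+1}|a-\bar a||\nabla z|+C\delta .
\]
By Young's inequality, \eqref{a4} and $|z|^{p+1}\le Cz^2$,
\begin{equation}\label{cacc}
\int_{B_\rho}G\le C\int_{B_{\rho+1}}z^2+C\delta .
\end{equation}
In particular, $\int_{B_3}G\le CD$. Since $z$ is bounded, $|\nabla(z^2)|\le C(z^2+G)$. Sobolev's inequality now gives $\|z^2\|_{L^{n/(n-1)}(B_3)}\le CD$, and H\"older's inequality gives
\[
\int_{B_3}z^2\le\|z\|_{L^1(B_3)}^{\frac2{n+1}}\,\|z^2\|_{L^{n/(n-1)}(B_3)}^{\frac n{n+1}}\le CD^{1+\frac1{n+1}} .
\]
Using \eqref{cacc} with $\rho=2$, we conclude that
\begin{equation}\label{energy}
\int_{B_2}G\le CP,\qquad P:=D^{1+\frac1{n+1}}+\delta\le2D .
\end{equation}

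\smallskip
{\bf Step 2: linearization.} Let $L=-\Div(\bar aH'(q)\nabla\,\cdot\,)$. This operator has bounded constant coefficients. It is uniformly elliptic, as one sees by averaging \eqref{a1} in $x$ and letting $\xi\to0$. We have $Lz=\bar\mu+\Div F$, where
\[
F=a\big(H(q+\nabla z)-H(q)-H'(q)\nabla z\big)+(a-\bar a)\big(H(q)+H'(q)\nabla z\big).
\]
By \eqref{a3}, \eqref{a4} and \eqref{energy}, $\|F\|_{L^1(B_2)}\le CP$. The fundamental solution $\Gamma$ of $L$ satisfies $\|\Gamma\|_{W^{1,1}(B_4)}\le C$. Restrict $\bar\mu$ and $F$ to $B_2$ and put $h=z-\Gamma*\bar\mu-\Div(\Gamma*F)$. Then $Lh=0$ in $B_2$, and
\[
\|z-h\|_{L^1(B_2)}\le CP,\qquad\|h\|_{C^2(B_1)}\le C\|h\|_{L^1(B_2)}\le CD .
\]
Let $\ell'(x)=\ell(x)+h(0)+\langle\nabla h(0),x\rangle$, so that $|\nabla\ell'-q|\le CD$. Almost everywhere on $B_{8\theta}\cap\{u=\bar u\}$,
\[
|u-\ell'|\le|z-h|+C\theta^2D,\qquad\Psi(\nabla u-\nabla\ell')\le CG+CD^2 .
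\]
On $\{u\ne\bar u\}$ the integrand of $E(8\theta,\ell')$ is at most $C(1+|\nabla u|)^{p-1}$. Hence \eqref{tr} and \eqref{energy} give
\[
E(8\theta,\ell')\le C\theta D+C\theta^{-n-1}\big(D^{1+\frac1{n+1}}+\delta\big).
\]
Choose $\theta$ with $C\theta\le\frac14$, and then $\varepsilon_0$ with $C\theta^{-n-1}\varepsilon_0^{1/(n+1)}\le\frac14$.
\end{proof}

\begin{prop}\label{iterate}
There is $\varepsilon_1>0$ with the following property. Let $u$ be a solution in $B_{2r}$, let $0$ be a Lebesgue point of $\nabla u$, and let $\ell$ be affine with slope $q$. If $s\le1$, $|q|\le1\le s+|q|$ and $\varepsilon:=E(r,\ell)+J(2r)\le\varepsilon_1$, then
\[
|\nabla u(0)-q|\le C\varepsilon\le\tfrac12 .
\]
\end{prop}

\begin{proof}
Let $r_j=\theta^jr$. By \eqref{dyadic}, $\sum_j\delta(r_j)\le CJ(2r)$. Suppose that $k$ applications of Lemma \ref{flat} have produced $\ell_0=\ell,\ell_1,\dots,\ell_k$, with slopes $q_j$ and excesses $E_j=E(r_j,\ell_j)$. Summing $E_{j+1}\le\frac12E_j+C\delta(r_j)$ over $j<k$ gives
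\[
\sum_{j\le k}\big(E_j+\delta(r_j)\big)\le C\varepsilon,\qquad\text{and hence}\qquad|q_k-q|\le C\varepsilon,
\]
with $C$ independent of $k$. If $C\varepsilon_1\le\min\{\varepsilon_0,\frac12\}$, the lemma applies again. So the construction never stops, and $E_j\to0$. In particular, $\nabla u(r_j\,\cdot)-q_j\to0$ in measure on $B_1$. Since $0$ is a Lebesgue point, $q_j\to\nabla u(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Step 1.} We claim that there is $\varepsilon_2=\varepsilon_2(n,p,\lambda)>0$ such that, if $u$ is a solution in $B_{2r}$ and $0$ is a Lebesgue point of $\nabla u$, then
\begin{equation}\label{small}
s+N(r)+J(2r)\le\varepsilon_2\quad\Longrightarrow\quad|\nabla u(0)|\le2 .
\end{equation}
Otherwise, after scaling to $r=1$, there are solutions $u_k$ with $s_k+N_k(1)+J_k(2)\to0$ and $|\nabla u_k(0)|>2$. The function $N_k$ is continuous on $(0,1]$. Since $0$ is a Lebesgue point, Fatou's lemma gives $\liminf_{\rho\to0}N_k(\rho)\ge|\nabla u_k(0)|>2$. So for large $k$ there is a largest $\rho_k\in(0,1)$ with $N_k(\rho_k)=1$, and $N_k\le1$ on $[\rho_k,1]$. Moreover, $\rho_k^n\le N_k(1)^{p-1}\to0$.

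Fix $\tau\in(0,1)$, to be chosen below, and replace $u_k$ by $(\tau/\rho_k)\,u_k(\rho_kx/\tau)$. This leaves $\nabla u_k(0)$ unchanged, and for large $k$ we now have
\[
N_k(\tau)=1,\qquad N_k(8)\le1,\qquad\delta_k(8)\le CJ_k(16)\to0 .
\]
Let $v$ be given by Lemma \ref{compact}. By Vitali's theorem, $\fint_{B_\tau}|\nabla v|^{p-1}=1$, so $|\nabla v(y)|=1$ for some $y\in B_\tau$. Let $\ell$ be the first order Taylor polynomial of $v$ at $y$. On $B_\tau$ we have $|\nabla v-\nabla\ell|\le C\tau^\alpha$ and $|v-\ell|\le C\tau^{1+\alpha}$. By Vitali's theorem again,
\[
\lim_{k\to\infty}E_k(\tau,\ell)\le C\tau^\alpha,
\]
where $C$ and $\alpha$ depend only on $n,p,\lambda$. Choose $\tau$ with $C\tau^\alpha<\varepsilon_1$. For large $k$, Proposition \ref{iterate} gives $|\nabla u_k(0)|\le\frac32$. This contradiction proves \eqref{small}.

\smallskip
{\bf Step 2.} We may assume that $x=0$, that $I:={\bf I}_1^R(|\mu|)(0)$ is finite and, by H\"older's inequality, that $\gamma<p-1$. Choose $r_0\le\frac12$ with $\int_0^{r_0}\omega(t)\,dt/t\le\varepsilon_2/2$, and let $2r=r_0R$. Then \eqref{small} applies to $u/M$ whenever
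\[
\frac{s+N(r)}{M}+\frac{I}{M^{p-1}}\le\frac{\varepsilon_2}2 .
\]
Together with Lemma \ref{reverse}, this yields
\[
|\nabla u(0)|\le C\big(I^{\frac1{p-1}}+s+N(r)\big)\le C\big(I^{\frac1{p-1}}+Q(B_{2r})\big).
\]
Since $4r\le R$, we have $m(2r)\le CI$. Since also $|B_{2r}|=r_0^n|B_R|$, estimate \eqref{est} follows. \qed

\begin{remark}
The proof uses \eqref{dmo} only for balls centered at the point $x$.
\end{remark}

\section{Continuity of the gradient}\label{sec3}

\begin{proof}[Proof of Theorem \ref{cont}]
It suffices to show that $\nabla u$ has an essential limit at every point of $\Omega$, say at $0$. By Theorem \ref{main}, $\nabla u$ is locally bounded, so after scaling we may assume that $s\le1$ and $|\nabla u|\le1$ near $0$. Apply Lemma \ref{compact} to $u(r_kx)/r_k$ with $r_k\to0$, and let $q=\nabla v(0)$. Then $\lim_{\tau\to0}\lim_{k\to\infty}\fint_{B_{\tau r_k}}|\nabla u-q|=0$. Hence there are $\rho_k\to0$ such that
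\[
e_k:=\fint_{B_{2\rho_k}}|\nabla u-q|\to0 .
\]
We show that $\|\nabla u-q\|_{L^\infty(B_{\rho_k})}\to0$. Let $y\in B_{\rho_k}$ be a Lebesgue point of $\nabla u$.

If $s+|q|=0$, the claim follows from \eqref{est} on $B_{\rho_k}(y)$ with $\gamma=1$. Otherwise, scale so that $s+|q|=1$, and center $E$ and $J$ at $y$. By Poincar\'e's inequality and the boundedness of $\nabla u$, some affine $\ell$ with slope $q$ satisfies $E(\rho_k,\ell)\le C'e_k$, with $C'$ independent of $k$ and $y$. By hypothesis, $J(2\rho_k)\to0$ uniformly in $y$. The claim now follows from Proposition \ref{iterate}.
\end{proof}

\section{Matrix coefficients without monotonicity}\label{sec4}

This section is not used in the proofs above. Let $s=0$ and $p\ne2$, and take $\xi=e_1$ and $\zeta=2e_2$. The vectors $H(\xi)-H(\zeta)$ and $\xi-\zeta$ are linearly independent, so they form an obtuse angle in some inner product. Thus some constant symmetric positive definite matrix $a$ satisfies
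\begin{equation}\label{bad}
\langle A(\xi)-A(\zeta),\xi-\zeta\rangle<0 .
\end{equation}

\begin{prop}\label{counter}
Let $s=0$, and let $a$ be a constant positive definite matrix for which \eqref{bad} holds for some $\xi,\zeta$. Then there are Lipschitz solutions $u_j$ of \eqref{eq} in $\R^n$, with data $\mu_j$, which are affine near $0$ and satisfy $|\nabla u_j(0)|\to\infty$, while $\fint_{B_1}|\nabla u_j|$ and ${\bf I}_1^1(|\mu_j|)(0)$ stay bounded. If $p>2$, then ${\bf W}^1_{\frac1p,p}(|\mu_j|)(0)$ stays bounded as well.
\end{prop}

\begin{proof}
By \eqref{bad}, $\xi$ and $\zeta$ are linearly independent. The function $t\mapsto\langle A(t\xi)-A(\zeta),t\xi-\zeta\rangle$ is positive at $t=0$ and for large $t$, and negative at $t=1$. So it has zeros $0<t_1<1<t_2$. Put $\kappa=t_2/t_1$, $q_{2i}=\kappa^it_1\xi$ and $q_{2i+1}=\kappa^i\zeta$. Then $|q_j|\to\infty$, and by homogeneity
\begin{equation}\label{jump}
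\langle A(q_{j+1})-A(q_j),q_{j+1}-q_j\rangle=0 .
\end{equation}

Let $u_0=\langle q_0,x\rangle$. Suppose that $u_j=\langle q_j,x\rangle$ in a ball $B\subset B_1$ centered at $0$. Fix $0\le\chi\in C_0^\infty(B)$ with $\chi=1$ near $0$. With $\nu=q_{j+1}-q_j$ and $\varepsilon>0$ small, define
\[
u_{j+1}=u_j+\max\big\{-\varepsilon\chi,\min\{\langle\nu,x\rangle,\varepsilon\chi\}\big\}.
\]
Then $u_{j+1}=\langle q_{j+1},x\rangle$ near $0$, and $\|\nabla u_{j+1}-\nabla u_j\|_{L^1}=O(\varepsilon)$. In $B$ we have $A(\nabla u_{j+1})=A(q_{j+1})+X_+1_{U_+}+X_-1_{U_-}$, where
\[
X_\pm=A(q_j\pm\varepsilon\nabla\chi)-A(q_{j+1}),\qquad U_\pm=\{\pm\langle\nu,x\rangle>\varepsilon\chi\}.
\]
The fields $X_\pm$ are smooth, and $\Div X_\pm=O(\varepsilon)$. The surfaces $\partial U_\pm$ are smooth with normals parallel to $\nu\mp\varepsilon\nabla\chi$, so by \eqref{jump} the normal component of $X_\pm$ on $\partial U_\pm$ is $O(\varepsilon)$. Both quantities vanish outside $\operatorname{supp}\nabla\chi$. Hence $\mu_{j+1}-\mu_j$ is a measure of mass $O(\varepsilon)$, supported in a fixed compact set that does not contain $0$.

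Choose $\varepsilon$ so that both potentials of $|\mu_{j+1}-\mu_j|$ at $0$, as well as $\|\nabla u_{j+1}-\nabla u_j\|_{L^1}$, are at most $2^{-j}$. The Riesz potential is subadditive, and so is the Wolff potential when $p>2$. Summing over $j$ completes the proof.
\end{proof}

\end{document}
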